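\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{claim}{Claim}
\newtheorem*{restated}{Theorem \ref{main}}
\newenvironment{claimproof}{\begin{proof}[Proof of Claim]}{\end{proof}}

\title{Orientable closed $2$-cell embeddings of projective-planar graphs with arbitrary vertex degrees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Orientable Strong Embedding Conjecture asserts that each $2$-connected graph can be drawn in an orientable surface so that all faces are disks bounded by cycles. Ellingham and Zha proved this for cubic graphs in the projective plane. We remove the restriction on degrees for every value of the representativity except $4$, and our embeddings are $8$-face-colorable. The proof uses (1) a surgery along three noncontractible two-colored chains of faces; (2) reductions along small vertex cuts; and (3) a structural result that finds three such chains when there is no odd ring of faces. Noncubic graphs of representativity exactly $4$ remain open.
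\end{abstract}

\section{Introduction}

Our graphs are finite and loopless, and parallel edges are allowed. An embedding is \emph{closed $2$-cell} if each face is an open disk whose boundary is a cycle. Haggard's Strong Embedding Conjecture \cite{Ha} asks for such an embedding of every $2$-connected graph. The Orientable Strong Embedding Conjecture \cite{Ja} also requires the surface to be orientable.

Both conjectures imply the existence of cycle double covers, which was established by OpenAI in July 2026 (see Oum \cite{Oum}). That theorem settles the Strong Embedding Conjecture for cubic graphs, but it does not give orientability. For other graphs it does not give an embedding either, because the cycles through a vertex of degree at least $4$ may fit together into several disks instead of one.

Ellingham and Zha \cite{EZ} proved the orientable conjecture for cubic projective-planar graphs. Inoue, Kawarabayashi, Miyashita, Mohar and Sonobe \cite{IKMMS} have since determined which of these graphs are $3$-edge-colorable, and Tutte \cite{Tu} showed that a $3$-edge-coloring gives an orientable closed $2$-cell embedding with four face colors. For noncubic graphs the main results of \cite{EZ,IKMMS} yield only orientable cycle double covers. The closest earlier result on embeddings is a surgery in \cite{EZ}, related to one of Fiedler, Huneke, Richter and Robertson \cite{FHRR}. It allows arbitrary degrees but needs a ring of faces of odd length, and so it essentially covers odd representativity. We treat even representativity as well, with one exception.

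\begin{theorem}\label{main}
Let $G$ be a $2$-connected graph that has an embedding in the projective plane of representativity different from $4$. Then $G$ has an $8$-face-colorable closed $2$-cell embedding in some orientable surface.
\end{theorem}

A fixed bound on the number of face colors was asked for, in the cubic case, at the end of \cite{EZ}. Together with the main theorem of \cite{EZ}, Theorem \ref{main} gives the following.

\begin{corollary}
If a $2$-connected projective-planar graph has no orientable closed $2$-cell embedding, then it has a vertex of degree at least $4$, and all its embeddings in the projective plane have representativity exactly $4$.
\end{corollary}

The natural goal is Theorem \ref{main} with no exception, and we have not reached it. The last paragraph of Section \ref{secmain} explains where the proof stops.

Section \ref{secdef} fixes notation. Section \ref{secsurg} describes the two surgeries, and Section \ref{secred} the reductions. Section \ref{secmain} shows that one of these tools always applies.

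\section{Definitions and notation}\label{secdef}

The \emph{representativity} $\rho$ of an embedding is the least number of points in which a noncontractible closed curve meets the graph. Let $G$ be $2$-connected and embedded in the projective plane. If $\rho\le1$ then $G$ is planar, and if $\rho\ge2$ then the embedding is closed $2$-cell \cite{Ne,RV}. Call an embedding \emph{good} if it is orientable and closed $2$-cell, and its faces can be colored with eight colors so that faces with a common edge get different colors. We use the Four Color Theorem only to obtain the number eight.

Suppose $\rho\ge2$. Unless we say otherwise, we work with the lift of the embedding to the sphere, and write $-x$ for the antipode of $x$. Faces include their boundaries. Two distinct faces \emph{touch} if they share a vertex. Paths of faces, their lengths, induced paths and the distance $d$ all refer to the graph of this relation. Thus $\rho=\min_f d(f,-f)$. The embedding is \emph{reduced} if, in the sphere,
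\begin{itemize}
\item[(R1)] two faces that touch meet in a single vertex or a single edge;
\item[(R2)] three faces that pairwise touch have a common vertex;
\item[(R3)] every face has at least four edges.
\end{itemize}
A \emph{ring of length $m$} is an induced cycle of faces $f_0,\dots,f_{2m-1}$ with $f_{i+m}=-f_i$. A \emph{geodesic} is a ring of length $r=\rho$; its subscripts are read modulo $2r$. Every path of length $r$ between antipodal faces extends to a geodesic, and on a geodesic $d(f_i,f_j)=|i-j|$ whenever $|i-j|\le r$.

Fix a geodesic in a reduced embedding, and an orientation of the sphere. The other faces fill two disks, which the antipodal map exchanges. Those on the left are \emph{upper} and the rest are \emph{lower}. The \emph{corner} $u_i$ is the vertex of $f_i\cap f_{i+1}$ on the upper disk. It is \emph{pinched} if $f_i\cap f_{i+1}=\{u_i\}$, and then $u_{i+r}=-u_i$. The \emph{side} $s_i$ is the path from $u_{i-1}$ to $u_i$ along which $f_i$ meets the upper disk. The \emph{fan} $H_i$ is the sequence of upper faces across the edges of $s_i$. We always write
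\[
H_0=(z_1,\dots,z_q),\qquad H_1=(x_1,\dots,x_p).
\]
The next two observations are direct consequences of (R1) and (R2).

\begin{observation}
The sequence $f_{i-1},H_i,f_{i+1}$ is an induced path. An upper face touching $f_i$ and $f_{i+1}$ contains $u_i$. An upper face and a lower face can meet only at pinched corners.
\end{observation}

Put $v=u_0$ and $h_0=f_0$. Let $h_1=z_q,h_2,\dots,h_k=x_1$ be the upper faces around $v$, and let $vt_i$ be the edge common to $h_i$ and $h_{i+1}$, for $0\le i<k$. For $i=1,\dots,k-1$ in turn, follow the boundary of $h_i$ from $t_{i-1}$ to $t_i$, avoiding $v$, and list the faces across its edges. Call the resulting sequence $Y$. It is empty if $k=1$.

\begin{observation}\label{obsY}
\begin{itemize}
\item[(a)] For $1\le i<k$, a face touching both $h_i$ and $f_1$ contains $v$. No term of $Y$ contains $v$, so none touches $f_1$.
\item[(b)] Each term of $Y$ is upper or equals $f_{-1}$. A term touching $f_0$ lies across an edge of $h_1$ that ends at $t_0$.
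\item[(c)] If $g$ contains $t_0$, then consecutive terms of $g,Y,h_k$ touch or coincide, and a term lying across an edge of $h_i$ is preceded by one that meets $h_i$.
\end{itemize}
\end{observation}

The \emph{shortcut} of a walk of faces starts at its first term and always moves to the last term that touches the current face, until it reaches the final face. It is an induced path.

\section{Surgeries that give orientable embeddings}\label{secsurg}

The first surgery is Theorem 3.4 of \cite{EZ}, together with the description of the faces given in its proof.

\begin{lemma}[Ellingham and Zha]\label{odd}
In a closed $2$-cell embedding in the projective plane, take a cyclic sequence of an odd number $m\ge3$ of faces whose union contains a noncontractible curve. Suppose that consecutive faces meet in a path (possibly one vertex), that these paths are disjoint, and that nonconsecutive faces are disjoint. Then there is an orientable closed $2$-cell embedding that keeps all other faces and replaces these $m$ faces by two. Each of the two consists of the $m$ paths and one of the two remaining sides of every replaced face.
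\end{lemma}

The faces that are kept avoid a noncontractible curve, so four colors suffice for them, and the new embedding is good. In particular, a reduced embedding with a ring of odd length yields a good embedding.

For the second surgery we color some faces with colors $A,B,C$, giving antipodal faces the same color. An \emph{$AB$-chain} is a path from a face to its antipode, colored alternately $A$ and $B$, in which only the ends are antipodal. We define $BC$- and $AC$-chains likewise. Any alternating walk between antipodal faces contains a chain. The labeling in the next proof is modeled on Tutte's use of the four-group \cite{Tu}.

\begin{lemma}\label{three}
Suppose a reduced embedding of $G$ has an $AB$-chain, a $BC$-chain and an $AC$-chain. Suppose that at each vertex either
\begin{itemize}
\item[(i)] the colored faces have distinct colors, or
\item[(ii)] there are exactly four colored faces, colored $A,C,B,C$ in cyclic order, and the faces colored $A$ and $B$ are consecutive on the $AB$-chain or its antipode.
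\end{itemize}
Then $G$ has a good embedding.
\end{lemma}

\begin{proof}
We work in the projective plane, where each chain follows a noncontractible closed curve. Whenever consecutive faces of a chain touch at just a vertex $u$, split $u$ so that they share a new edge. By (i) and (ii) the required splits at $u$ do not cross. So each vertex $u$ becomes a tree $T_u$, and we obtain an embedded graph $G'$ in which the three curves cross three disjoint sets of edges.

Regard $A,B,C$ as distinct elements of $\mathbb Z_2^2$. Give weight $A+B$ to the edges crossed by the $AB$-curve, and similarly for the other two curves. All other edges have weight $0$. A cycle of $G'$ crosses each curve an odd number of times if it is one-sided, and an even number otherwise. This has two consequences. First, the weights on each cycle sum to $0$, so there is a map $\theta:V(G')\to\mathbb Z_2^2$ whose differences along edges are the weights. Second, if we twist every edge of nonzero weight, then all cycles become two-sided. We twist these edges and obtain an orientable embedding.

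Uncolored faces are unchanged. Label the angle of a face of color $X$ at a vertex $a$ with $\theta(a)+X$. Along a twisted edge a facial walk passes from a face of color $X$ to one of color $X'$, while $\theta$ changes by $X+X'$. Hence each new facial walk has a constant label.

We claim that no two passages of new facial walks through $T_u$ have the same label. A \emph{port} is a pair $(e,f)$, where $e$ is an edge of $G$ at $u$ and $f$ is a colored face containing $e$. It carries the label of the angle of $f$ at the end of $e$ in $T_u$. Each passage joins two ports, so it suffices to show that no label occurs on four ports. This is clear if there is at most one colored face at $u$. Otherwise, consider a gap between cyclically consecutive colored faces at $u$. The two ports facing the gap have the same value of $\theta$, since they are joined by edges of uncolored faces. So their labels differ. In case (i) there are at most three gaps, and the claim follows.

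In case (ii), let $a_1a_2$ be the new edge between the faces colored $A$ and $B$. On the side of $a_j$, the value of $\theta$ in the gap between the colors $A$ and $C$ is $\theta(a_j)$ or $\theta(a_j)+A+C$. Either way the two labels in that gap are $\theta(a_j)+A$ and $\theta(a_j)+C$. Similarly the other gap on this side has labels $\theta(a_j)+B$ and $\theta(a_j)+C$. A label occurring in all four gaps would equal both $\theta(a_1)+C$ and $\theta(a_2)+C$, which are different. This proves the claim.

Now contract the trees $T_u$. Every facial walk is a cycle, and new faces with the same label are disjoint. Use four colors for the labels and four for the unchanged faces.
\end{proof}

\begin{corollary}\label{hemi}
In a reduced embedding, color a geodesic of even length alternately $A$ and $B$. Color some upper faces so that, among the faces of the geodesic and the upper faces, no two faces of the same color touch. If these faces include a $BC$-chain and an $AC$-chain, then $G$ has a good embedding.
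\end{corollary}

\begin{proof}
Extend the coloring antipodally. Condition (i) can fail only at a pinched corner. There the colored faces are two consecutive faces of the geodesic, one upper face and one lower face, so (ii) holds.
\end{proof}

\section{Reductions}\label{secred}

A \emph{minimal counterexample} is a counterexample to Theorem \ref{main} with as few edges as possible and, subject to that, as many vertices as possible. It is nonplanar, so all its projective embeddings have $\rho\ge2$.

Suppose a $2$-connected graph $G$ is the edge-disjoint union of $G_1$ and $G_2$. Suppose they share two or three vertices, the \emph{terminals}, each incident with edges of both. Form $G_i^+$ from $G_i$ by adding an edge between the terminals if there are two, and a new vertex $\nu$ adjacent to the terminals if there are three. Each $G_i^+$ is $2$-connected. The following gluing is standard.

\begin{lemma}\label{glue}
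Suppose $G_1^+$ and $G_2^+$ have good embeddings. If there are three terminals, suppose also that no face of $G_2^+$ at $\nu$ contains all of them. Then $G$ has a good embedding.
\end{lemma}

\begin{proof}
Reverse one orientation and permute one set of colors if necessary. Delete the added edge or vertex from both embeddings, and join corresponding faces in pairs. Each joined face consists of two paths that meet only at their ends. At each terminal the two rotations are spliced into one.
\end{proof}

\begin{lemma}\label{reduced}
Every projective embedding with $\rho\ne4$ of a minimal counterexample $G$ is reduced.
\end{lemma}

\begin{proof}
If (R1) fails, take a closed curve through two faces and two common vertices that are not the ends of a common edge. If (R1) holds but (R2) fails, take a closed curve through three pairwise touching faces with no common vertex, passing through one vertex of each intersection. If (R1) holds but (R3) fails, take a curve through the vertices of a triangular face and its three neighboring faces. In the last two cases each of the three faces contains just two of the three vertices on the curve.

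Since $\rho\ge2$, the curve projects to a simple contractible curve, which bounds a disk $\Delta$. Let $G_2$ be the part of $G$ in $\Delta$ and let $G_1$ be the rest. The plane embedding of $G_2^+$ is good and satisfies the condition of Lemma \ref{glue}. In the first case $G_2$ has at least two edges. In the others it is a triangle or has at least four edges, since it is not a claw. So $G_1^+$ has fewer edges than $G$, or as many edges and more vertices.

Embed $G_1^+$ by drawing its new part in $\Delta$. In both embeddings, an arc through $\Delta$ can be replaced by an arc along the boundary of $\Delta$ that meets no more vertices. Thus the representativity is unchanged. By minimality $G_1^+$ has a good embedding, and hence so does $G$, a contradiction.
\end{proof}

One more reduction is needed when $\rho=2$.

\begin{lemma}\label{bead}
Consider a geodesic in an embedding of a minimal counterexample with $\rho=2$. Suppose that $u_1$ is pinched, that $p\ge3$ is odd, and that no face of $H_1$ contains $-u_0$ or $-u_1$. Then $z_1$ does not touch $x_p$.
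\end{lemma}

\begin{proof}
Put $w'=u_1$ and $w=-w'=u_{-1}$, and suppose that $z_1$ and $x_p$ share a vertex $o$. The face $x_p$ does not touch $f_0$. Also $z_1$ does not touch $f_1$. Otherwise, as $z_1$ contains $w$ and so is not in $H_1$, we would have $z_1\cap f_1=\{v\}$, and (R2) would put $v$ on $x_p$.

The closed curve through $w,f_0,v,f_1,w',x_p,o,z_1$ bounds a disk $\Delta$ whose edges lie in the closed upper disk. Since $x_p$ does not contain $-v$, the only antipodal vertices in $\Delta$ are $w$ and $w'$. Each of them is incident with just one edge in $\Delta$. Let $G_2$ be the projection of the part of the graph in $\Delta$, and let $G_1$ be the rest of $G$. The terminals are $v,o,w$. As $G_2$ has at least four edges, $G_1^+$ is smaller than $G$. Drawing $\nu$ in $\Delta$ gives it an embedding with $\rho\le2$, so it has a good embedding.

Let $F_0,F_1,F_2,F_3$ be the boundary paths in $\Delta$ of $f_0,f_1,x_p,z_1$. The graph $G_2^+$ has a closed $2$-cell embedding in the projective plane, whose faces are those inside $\Delta$ together with
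\[
\varphi=F_0\cup F_2\cup v\nu o,\qquad F_1\cup v\nu w,\qquad F_3\cup o\nu w.
\]
Apply Lemma \ref{odd} to $\varphi,x_1,\dots,x_{p-1}$. One side of $\varphi$ contains $v\nu o$. The other contains $w$, which lies on none of $x_1,\dots,x_{p-1}$. So the new face through $v\nu o$ avoids $w$. The other two faces at $\nu$ are unchanged, and avoid $o$ and $v$ respectively. Lemma \ref{glue} now gives a contradiction.
\end{proof}

\section{Main theorem}\label{secmain}

Until the final proof we assume that the embedding is reduced and has no ring of odd length, so $r=\rho$ is even. As in \cite{EZ}, we obtain information by rerouting a geodesic and comparing parities.

\begin{lemma}\label{parity}
Let $P$ be an induced path from $f_i$ to $f_j$, where $0<j-i\le r$. Suppose each interior face of $P$ is upper or is one of $f_{i+1},\dots,f_{j-1}$.
\begin{itemize}
\item[(a)] Suppose that $j=i+r$, that no upper face of $P$ touches $-f_l$ for an interior face $f_l$ of $P$, and that no two upper faces of $P$ contain antipodal corners. Then $P$ has even length.
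\item[(b)] If the upper faces of $P$ touch no faces of the geodesic other than $f_i,\dots,f_j$, then the length of $P$ has the parity of $j-i$.
\end{itemize}
\end{lemma}

\begin{proof}
In (a), no interior face of $P$ touches an interior face of $-P$, so $P\cup-P$ is a ring. For (b), append $f_{j+1},\dots,f_{i+r}$ and apply (a).
\end{proof}

The main step is the following structural result.

\begin{proposition}\label{large}
If $r\ge6$, then there is a coloring to which Lemma \ref{three} applies.
\end{proposition}

\begin{proof}
The $AB$-chain will usually be a geodesic. The $AC$-chain will go around its odd faces on one half of the boundary of the upper disk, and the $BC$-chain around its even faces on the other half. The two will cross near $v$. Put $w=-u_{r-1}$ and $w'=-u_{r+1}$. An upper face can contain $w$ only if $w=u_{-1}$, and $w'$ only if $w'=u_1$.

\begin{claim}\label{choice}
The geodesic can be chosen so that the following hold.
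\begin{itemize}
\item[(G1)] For $i=2,4,\dots,r-2$ and $i=-1,-3,\dots,3-r$, no upper face touches both $f_{i-1}$ and $f_{i+1}$.
\item[(G2)] No upper face touching $f_3$ is within distance $3$ of $f_{-1}$. No upper face touching $f_{-2}$ is within distance $3$ of $f_2$.
\item[(G3)] No face of $H_{r-1}$ is within distance $2$ of $f_{r+2}$. No face of $H_{r+2}$ touches $f_r$.
\item[(G4)] No upper face containing $w$ is within distance $2$ of $f_2$. No upper face containing $w'$ touches $f_0$.
\end{itemize}
\end{claim}

\begin{claimproof}
All replacements below are also made on the antipodal half. Say that $i$ is \emph{clear above} if no upper face touches both $f_{i-1}$ and $f_{i+1}$, and define \emph{clear below} similarly. We can make $i$ clear above by replacing $f_i$ with the uppermost face touching these two. The property depends only on $f_{i-1},f_i,f_{i+1}$. Indeed, whether such a face $y$ is upper is decided by the side of a closed curve through $f_{i-1},f_i,f_{i+1},y$ on which $-f_i$ lies.

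Moreover, $i$ stays clear above under any change that keeps $f_{i-2},f_{i-1},f_i$ and replaces $f_{i+1}$ by a lower face $g$. For suppose a face $y$, upper for the new geodesic, touches $f_{i-1}$ and $g$. It lies on the upper side of $f_{i-1}$, so it is upper for the old geodesic too, and it meets $g$ at an old corner $u_j$. Since $y$ touches $f_{i-1}$, while $g$ touches $f_i$ but not $f_{i-1}$, distances force $j=i$. Then $y$ touches $f_{i+1}$, a contradiction. The same statement holds with the direction reversed, and with the two sides exchanged.

First make $3,5,\dots,r-3$ clear below. Next make $4,6,\dots,r-2$ clear above. Then, as long as (G2) fails, replace $f_0,f_1,f_2$ by a path ending at the offending face, or replace $f_{-1},f_0,f_1$ by a path starting at it. The first operation moves $f_2$ around $f_3$ toward $f_4$, and the second moves $f_{-1}$ around $f_{-2}$ toward $f_{-3}$. As $r\ge6$, neither changes $f_3,f_4,f_{-2},f_{-3}$, so the process stops. By the previous paragraph each step preserves the earlier ones. Since (G2) makes $2$ and $-1$ clear above, (G1) holds.

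Finally, keep all other faces and choose $f_0,f_1$ according to these priorities: $s_{r-1}$ is shortest; the number of upper faces at $u_{r-1}$ is largest; $s_{r+2}$ is shortest; the number of upper faces at $u_{r+1}$ is largest. This preserves (G1) and (G2). A face violating the first part of (G3) or (G4) could replace $f_r$ or $f_0$, respectively, and would improve the first or second quantity. A face violating the second part of (G3) or (G4) could replace $f_{r+1}$ or $f_1$, and would improve the third or fourth without altering the first two.
\end{claimproof}

Call $H_3,H_5,\dots,H_{r-1}$ the \emph{right fans} and $H_{-2},H_{-4},\dots,H_{2-r}$ the \emph{left fans}. By (G1) and (G3), the faces of such a fan $H_j$ touch only $f_{j-1},f_j,f_{j+1}$ on the geodesic. By Lemma \ref{parity}(b), each of these fans has an odd number of faces. No face of a left fan touches a face of $H_1$ or of a right fan. For the pairs $H_{-2},H_1$ and $H_{2-r},H_{r-1}$ this follows from (G2) and (G3), and for the other pairs from distances.

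Call an upper face \emph{central} if it is within distance $2$ of both $f_0$ and $f_1$. The faces of $H_0$ and $H_1$, the faces $h_1,\dots,h_k$ and the upper terms of $Y$ are central. By (G2) and distances, a central face touches only $f_{-1},f_0,f_1,f_2$ on the geodesic. By distances, it meets no left or right fan other than $H_{-2}$ and $H_3$.

\begin{claim}\label{even}
An induced path from $f_0$ to $f_2$ has even length if its interior faces are central and do not contain $w$. The same holds for a path from $f_{-1}$ to $f_1$, with $w'$ in place of $w$.
\end{claim}

\begin{claimproof}
Append $f_3,\dots,f_{r-2},H_{r-1},f_r$, which adds an even length. The result is an induced path whose upper faces touch none of $f_{2-r},\dots,f_{-2}$. The only antipodal corners they could contain are $w$ and $u_{r-1}$, and $w$ is excluded. So Lemma \ref{parity}(a) applies. The second statement is the mirror image.
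\end{claimproof}

By (G4) and Claim \ref{even}, $p$ and $q$ are odd. Color $f_i$ with $A$ for even $i$ and with $B$ for odd $i$. Let $Q$ be the shortcut of the reverse of
\[
f_0,H_1,f_2,H_3,\dots,H_{r-1},f_r,
\]
and let $P$ be the shortcut of
\[
f_{1-r},H_{2-r},f_{3-r},\dots,H_{-2},f_{-1},H_0,f_1.
\]
A face of $Q$ in a fan gets color $C$ or $A$, according as its position in the fan is odd or even. A face of $P$ in a fan gets $C$ or $B$ by the same rule. None of these faces touches a face of the geodesic of its own color. We will keep only parts of the colorings of $P$ and $Q$.

\begin{claim}
The colors alternate along $Q$ and along $P$.
\end{claim}

\begin{claimproof}
Let $g$ be a face of $Q$ that lies in $H_j$ or equals $f_{j-1}$. Follow $Q$ from $f_r$ to $g$, and then the rest of $H_j$ to $f_{j-1}$. This path is induced, by the definition of a shortcut. It has even length: for $j\ge3$ use Lemma \ref{parity}(b), and for $j=1$ use Lemma \ref{parity}(a) as in Claim \ref{even}. So the color of $g$ agrees with its position on $Q$. The argument for $P$ is the mirror image.
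\end{claimproof}

The path $P$ ends with $h_1,f_1$. By (G2) no face of $H_{-2}$ touches $h_1$, so the face before $h_1$ is $z_{q-1}$, or $f_{-1}$ if $q=1$. It contains $t_0$. Let $W$ be the walk obtained from $P$ by deleting $h_1,f_1$ and appending $Y$. No term of $W$ touches $f_1$ or lies on $Q$. For a term $g$, let $P(g)$ be the shortcut of the part of $W$ ending at the first occurrence of $g$. Color it alternately, starting with $B$. It consists of an initial segment of $P$ followed by terms of $Y$.

A face of $P(g)$ can touch a face of the geodesic of its own color only if it is an upper term of $Y$, not on $P$, that touches $f_{-1}$. Call such a term \emph{exceptional}. Suppose $y'$ is exceptional and lies across an edge of $h_i$. By Claim \ref{even} and (G4), the path $f_{-1},y',h_i,f_1$ is not induced, so $h_i$ touches $f_{-1}$. Hence $i=q=1$. By (R2), $y'$ lies across the edge of $h_1$ that follows $h_1\cap f_{-1}$. So there is at most one exceptional face, and none if $q>1$.

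\begin{claim}\label{close}
Let $c$ be an upper face that touches $f_1$ and does not contain $w'$. Let $g$ be the first term of $W$ that touches $c$. Then $g$ has color $B$ on $P(g)$, and an exceptional face on $P(g)$ has color $C$.
\end{claim}

\begin{claimproof}
The path $P(g),c,f_1$ is induced. Its upper faces touch none of $f_3,\dots,f_{r-1}$, and none contains $w'$. By Lemma \ref{parity}(a) it has even length, so $g$ has color $B$. Suppose an exceptional face $y'$ lies on $P(g)$. Then $q=1$, so $f_{-1}$ precedes $g$ in $W$ and does not touch $c$. Therefore $f_{-1},y',\dots,g,c,f_1$ is induced. By Claim \ref{even} it has even length, so $y'$ has color $C$.
\end{claimproof}

Let $y$ be the first term of $W$ that touches a face of $Q$ of color $C$. It exists because the last term touches $x_1$. Either $y=f_{-1}$ or $y$ is central, so the faces of $Q$ of color $C$ that it touches lie in $H_1$ or $H_3$.

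\smallskip
\noindent\emph{Case 1: $y$ touches a face $c$ of $Q$ in $H_1$ that has color $C$ and does not contain $w'$.}
Keep the colors of the geodesic, $Q$ and $P(y)$. By Claim \ref{close}, $P(y),c,f_1$ is a $BC$-chain. By the choice of $y$, no face of $P(y)$ of color $C$ touches a face of $Q$ of color $C$. Corollary \ref{hemi} applies.

\smallskip
\noindent\emph{Case 2: Case 1 fails and $y$ does not touch $f_0$.}
Then $y$ is a term of $Y$, lying across an edge of some $h_i$ with $1\le i<k$. By (G4), $x_1$ does not contain $w'$, so $y$ does not touch $x_1$. Neither $h_i$ nor $y$ contains $w$. So Claim \ref{even}, applied to $f_0,h_i,y,f_2$, shows that $y$ does not touch $f_2$.

Let $Q'$ follow $Q$ from $f_r$ to the first face touching $y$, and then continue with $y,h_i,f_0$. By Observation \ref{obsY}(a) and (G2), $h_i$ touches no face of $Q$ except $x_1$ and $f_0$. Hence $Q'$ is induced. It has even length by Lemma \ref{parity}(a), as in Claim \ref{even}. So $Q'$ is an $AC$-chain with $y$ colored $A$ and $h_i$ colored $C$, and $y$ touches no face of the geodesic of color $A$.

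The first term $g$ of $W$ touching $h_i$ precedes $y$, by Observation \ref{obsY}(c). By Claim \ref{close}, $P(g),h_i,f_1$ is a $BC$-chain. No face of $P(g)$ touches a face of $Q$ of color $C$. Corollary \ref{hemi} applies to the geodesic, $Q'$ and $P(g)$.

\smallskip
\noindent\emph{Case 3: Case 1 fails and $y$ touches $f_0$.}
By (G2), $y$ touches no face of $H_3$. So $y$ touches $x_p$, which lies on $Q$ and contains $w'$. Thus $y\ne f_{-1}$, and by (G4) we have $p>1$ and $w\notin y$. Claim \ref{even}, applied to $f_0,y,x_p,f_2$, shows that $y$ touches $f_2$. Hence $y$ does not touch $f_{-1}$. It follows that $q>1$, since otherwise $y$ would contain $t_0=u_{-1}$ by Observation \ref{obsY}(b). So there is no exceptional face. If $y$ has color $B$ on $P(y)$, we finish as in Case 1 with $c=x_p$. Assume that it has color $C$.

Draw an arc through $y$ from a vertex of $f_0$ to a vertex of $f_2$. In the upper disk it separates $H_1$ from $H_3$ and $s_{-1}$. Neither $f_{-1}$ nor a face of $H_3$ contains an end of the arc, so none of these touches a face of $H_1$. In particular $Q$ contains $f_2$ and all of $H_1$.

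Keep the colors of the geodesic, $Q$ and $P(y)$, with two changes: uncolor $\pm f_1$, and recolor $x_1,x_3,\dots,x_p$ with $B$. By the choice of $y$, still no two faces of the same color touch among the geodesic and the upper faces. The second face $g$ of $P(y)$ contains $u_{1-r}=-w'$, so $x_p$ touches $-g$. We have three chains:
\begin{itemize}
\item[$AB$:] $f_0,H_1,f_2,f_3,\dots,f_r$;
\item[$AC$:] $Q$ from $f_r$ to $f_2$, followed by $y,f_0$;
\item[$BC$:] $P(y)$ from $g$ to $y$, followed by $x_p,-g$.
\end{itemize}
Extend the coloring antipodally. The colored faces at $u_1=w'$ are $f_2,x_p,-g$, with colors $A,B,C$. By (G3) no colored upper face contains $u_r$, so the colored faces at $u_0$ are just $f_0$ and $x_1$. At every pinched corner other than $\pm u_0,\pm u_1$, the two faces of the geodesic are consecutive on the $AB$-chain or its antipode. So Lemma \ref{three} applies, as in Corollary \ref{hemi}.
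\end{proof}

For $r=2$ we cannot choose the geodesic as above, and the reductions take the place of Claim \ref{choice}.

\begin{proposition}\label{small}
A minimal counterexample has no projective embedding with $\rho=2$.
\end{proposition}

\begin{proof}
Such an embedding is reduced and has no odd ring, by Lemmas \ref{reduced} and \ref{odd}. We first choose a geodesic $f_0,f_1,f_2,f_3=f_{-1}$, and an orientation of the sphere, so that
\begin{itemize}
\item[(a)] no upper face in $H_0$, $H_1$ or $Y$ contains $-u_0$; and
\item[(b)] if $u_1$ is pinched, then $p\ge2$ and no face of $H_1$ contains $-u_1$.
\end{itemize}

Suppose all corners of all geodesics are pinched. Then no face that shares an edge with a face $f$ touches $-f$. This gives (a) and the second part of (b). By (R3) we can choose the orientation so that $p\ge2$.

Otherwise choose a geodesic in which $f_0\cap f_1$ is an edge, so that (a) holds. We may assume that $f_1\cap f_2$ is a single vertex $w'$. Mark each edge of $f_1$ whose other face contains $-w'$. No marked edge contains $w'$. By (R2) and (R3) the marked edges form a path with one or two edges. The rest of the boundary of $f_1$ consists of two paths to $w'$.

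If both are single edges, then there are two marked edges, and by (R1) their common vertex is adjacent to $-w'$. In the projective plane we can redraw that edge inside $f_1$. This creates a triangular face in an embedding with $\rho\le3$, contrary to Lemma \ref{reduced}. So one of the two paths has at least two edges. Take as $f_0$ the face across the marked edge next to this path, and make the path upper. Then (a) and (b) hold.

If $u_1$ is pinched, write $w'=u_1$ and $w=-w'$. Consider an induced path from $f_0$ to $f_2$, or from $f_3$ to $f_1$, whose interior consists of upper faces from $H_0$, $H_1$, $Y$ and $h_1,\dots,h_k$. By (a) and Lemma \ref{parity}(a):
\begin{itemize}
\item[$(*)$] such a path has even length, unless $u_1$ is pinched and each of $w,w'$ lies on one of its interior faces.
\end{itemize}
In particular $p$ is odd. Color $f_0,f_2$ with $A$, color $f_1,f_3$ with $B$, and color $H_1$ with $C,A,\dots,C$. Let $W$ be the walk $f_3,z_1,\dots,z_{q-1},Y$, and define and color $P(g)$ as before. Let $y$ be the first term of $W$ touching a face $c$ of $H_1$ of color $C$.

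If $y$ has color $B$, then Corollary \ref{hemi} applies with the chains $f_0,H_1,f_2$ and $P(y),c,f_1$. So $y$ has color $C$. By $(*)$, $u_1$ is pinched, $c=x_p$ with $p\ge3$, and the second face $g$ of $P(y)$ contains $w$. There are three possibilities.

\smallskip
\noindent(1) Suppose $y$ does not touch $f_0$. Then it lies across an edge of some $h_i$ with $1\le i<k$. By $(*)$, applied to $f_0,h_i,y,f_2$, it does not touch $f_2$. Discard the colors of $P(y)$ and of $x_1,\dots,x_{p-1}$, and use $f_0,h_i,y,x_p,f_2$ as the $AC$-chain. The first term $g'$ of $W$ touching $h_i$ precedes $y$, so no face of $P(g')$ touches $x_p$. By $(*)$, $P(g'),h_i,f_1$ is a $BC$-chain. Corollary \ref{hemi} applies.

\smallskip
\noindent(2) Suppose $y$ touches $f_0$ and $f_2$. Uncolor $\pm f_1$ and recolor $x_1,x_3,\dots,x_p$ with $B$. We have the $AB$-chain $f_0,H_1,f_2$, the $AC$-chain $f_0,y,f_2$, and the $BC$-chain $g,\dots,y,x_p,-g$. The colored faces at $u_1$ are $f_2,x_p,-g$, and by (a) those at $u_0$ are $f_0,x_1$. With the choice of $y$, this shows that the colors at every vertex are distinct. Lemma \ref{three} applies.

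\smallskip
\noindent(3) Suppose $y$ touches $f_0$ but not $f_2$. By $(*)$, applied to $f_0,y,x_p,f_2$, the face $y$ contains $w$. If $y=z_1$, we contradict Lemma \ref{bead}. Otherwise $y$ is a term of $Y$ meeting $f_0$ only at $w$. By Observation \ref{obsY}(b), $t_0=w$ and $y$ shares an edge at $w$ with $h_1$. Replace $f_0$ by $h_1$ in the geodesic. This leaves $u_0$, $u_1$ and $H_1$ unchanged, $u_1$ is still pinched, and now $y=z_1$. Again we contradict Lemma \ref{bead}.
\end{proof}

We can now prove the main result.

\begin{restated}
Let $G$ be a $2$-connected graph that has an embedding in the projective plane of representativity different from $4$. Then $G$ has an $8$-face-colorable closed $2$-cell embedding in some orientable surface.
\end{restated}

\begin{proof}
Take a minimal counterexample, embedded with $\rho\ne4$. Then $\rho\ge2$, and the embedding is reduced by Lemma \ref{reduced}. By Lemma \ref{odd} it has no ring of odd length, so $\rho$ is even. Proposition \ref{small} excludes $\rho=2$. Hence $\rho\ge6$, and Proposition \ref{large} and Lemma \ref{three} give a good embedding, a contradiction.
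\end{proof}

Both surgeries remain valid when $\rho=4$, but the proof of Proposition \ref{large} breaks down in two places. Since $f_3=-f_{-1}$, the process that produces (G2) need not stop. Also, central faces may touch $H_{r-1}$, so the path used in Claim \ref{even} need not be induced. We do not know whether every reduced embedding with $\rho=4$ admits one of the two surgeries.

\end{document}
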